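# When do adaptive confidence intervals for the tail coefficient exist? A necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which heavy-tailed models admit uniform and adaptive confidence intervals for the tail coefficient. In any model closed under passing to exceedances, the exact Pareto laws decide the question. A uniform interval of length $n^{-1/2}$ at these laws can be converted into one that has oracle length at every distribution, with no logarithmic loss. For models that are also closed under three elementary operations, such intervals exist if and only if an explicit inequality holds. If the amplitude of the second order term is unrestricted, there is a dichotomy: either full adaptation is possible, or every uniform interval is unbounded with high probability at the Pareto laws. Under the inequality, we construct an interval that is valid at every sample size, and we prove a lower bound that matches its length at each distribution up to absolute constants.

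## 1. Introduction

A distribution is heavy tailed with coefficient $\tau>0$ if its survival function $S$ is regularly varying with index $-\tau$. Inference on $\tau$ uses the observations above a threshold, and its accuracy depends on how quickly their law approaches a Pareto law. This is commonly quantified by the second order condition

$$|S(x)-Cx^{-\tau}|\le C'x^{-\tau(\beta+1)}. \tag{1}$$

For known $\beta$, the optimal rate of estimation is $n^{-\beta/(2\beta+1)}$ (Hall and Welsh, 1984; Drees, 2001). For unknown $\beta$, a power of $\log\log n$ is necessarily lost (Carpentier and Kim, 2015; see also Boucheron and Thomas, 2015, and Lederer et al., 2025).

Confidence statements are harder. Carpentier and Kim (2014) showed that no interval can be both uniformly valid over the classes (1) and adaptive to $\beta$. They restored adaptation by deleting a set of distributions that depends on $n$, assuming that $C'$ and a range for $\beta$ are known. Sasaki and Wang (2024) obtain uniform coverage by adding a bias bound supplied by the user. Zhou (2026) obtains coverage after threshold selection, asymptotically and pointwise in the distribution.

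Carpentier and Kim raised two questions that motivate this paper. Which conditions on a model are actually needed for adaptation? And can one dispense with a bound on $C'$?

Similar difficulties arise in function estimation (Low, 1997). There, adaptation is possible under shape constraints (Cai and Low, 2004; Cai, Low and Xia, 2013), self-similarity (Giné and Nickl, 2010; Bull, 2012) or polished tails (Szabó et al., 2015). Bull also shows that self-similarity cannot be substantially weakened. These results concern particular conditions, or convex classes in Gaussian models. We characterize adaptation among all tail models with given invariance properties.

We first prove a reduction that needs only closure under exceedances (Theorem 3.1). Any uniform interval can be modified so that, at every distribution, it is as short as the original would be for an exact Pareto sample of the oracle effective size. Thus the choice of threshold costs only a constant factor in sample size, and the $\log\log n$ price disappears from every such model that admits root-$n$ intervals at the Pareto laws. The reduction also applies to the real extreme value index and to multivariate extremes.

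We then identify the models in question (Theorem 3.2) and prove the dichotomy for models that leave the amplitude free (Theorem 3.3). The condition says that a good Pareto fit above a threshold must have nearly the right coefficient. Finally, we determine the optimal length at each distribution satisfying this condition (Theorem 3.4). A single procedure, with one tuning constant, is adaptive in every model to which the characterization applies and in which adaptation is possible.

## 2. Setting

Let $\mathcal D$ be the set of laws $F$ on $[1,\infty)$ whose survival function $S(x)=S_F(x)=\mathbb P_F(X\ge x)$ is regularly varying with index $-\tau(F)<0$. Other data are brought to this form by keeping the observations above a fixed level and dividing by that level. We write $\gamma=1/\tau$, and $\Pi_\theta$ for the Pareto law with survival function $x^{-\theta}$.

For $u\ge1$, let $F_u$ be the law of $X/u$ given $X\ge u$. A *model* is a nonempty set $\mathcal M\subset\mathcal D$.

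**Definition 2.1.** A model $\mathcal M$ is *threshold-stable* if $F_u\in\mathcal M$ for all $F\in\mathcal M$ and $u\ge1$.

We observe an i.i.d. sample of size $n$ from $F$ and construct closed intervals $C_n\subset\mathbb R$ for $\vartheta(F)=\log\tau(F)$. On a compact range of $\tau$, taking the logarithm changes lengths only by constants. Throughout,

$$0<\alpha<1/3,\qquad \ell=\log(36/\alpha).$$

Let $\mathcal S(\tau,\beta,C,C')$ be the set of laws satisfying (1) for $x\ge1$. Let $\mathcal H(\tau,\beta,C,C')$ be the subclass, in the style of Hall and Welsh, of laws with a density $f$ such that

$$|f(x)-C\tau x^{-\tau-1}|\le C'\tau x^{-\tau(\beta+1)-1}.$$

For $\beta=\infty$, both classes mean $\{\Pi_\tau\}$, and $\beta/(2\beta+1)$ means $1/2$.

**Definition 2.2.** The intervals $C_n$ are *$\alpha$-uniform* on $\mathcal M$ if $\mathbb P_F(\vartheta(F)\in C_n)\ge1-\alpha$ for all $F\in\mathcal M$ and all $n$. They are *adaptive over $\mathcal S$* if, for all $\beta\in(0,\infty]$ and $C,C'>0$, there is $M$ such that for $n$ large enough

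$$\sup_{F\in\mathcal M\cap\bigcup_\tau\mathcal S(\tau,\beta,C,C')}\mathbb P_F\big(|C_n|>Mn^{-\beta/(2\beta+1)}\big)\le\alpha .$$

Adaptation over $\mathcal H$ is defined in the same way.

Requiring coverage for all $n$ is no restriction, since one may put $C_n=\mathbb R$ for small $n$.

Let $d(F,G)=\sup_x|S_F(x)-S_G(x)|$ be the Kolmogorov distance and $H(F,G)=\|\sqrt{dF}-\sqrt{dG}\|_2$ the Hellinger distance. Given a reference family $\mathcal G$, define the oracle errors

$$h_n(F)=\inf_{u\ge1,\;G\in\mathcal G}\Big\{H(F_u,G)+\frac1{\sqrt{nS(u)}}\Big\},\qquad r_n(F)=\inf_{u\ge1,\;\theta>0}\Big\{d(F_u,\Pi_\theta)+\sqrt{\frac{\ell}{nS(u)}}\Big\}.$$

Each is a bias plus a stochastic error at the best threshold. In particular, $h_n(F)^{-2}$ is the oracle effective sample size.

When $\eta=(C'/C)u^{-\tau\beta}\le1/2$, we have $S(u)\ge Cu^{-\tau}/2$ and $d(F_u,\Pi_\tau)\le4\eta$ on $\mathcal S$, and $H(F_u,\Pi_\tau)\le2\eta$ on $\mathcal H$. Taking $u^\tau=n^{1/(2\beta+1)}$ gives, uniformly in $\tau$ and $F$,

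$$r_n(F)=O(n^{-\beta/(2\beta+1)})\ \text{ on }\mathcal S,\qquad h_n(F)=O(n^{-\beta/(2\beta+1)})\ \text{ on }\mathcal H\ \text{ if }\Pi_\tau\in\mathcal G. \tag{2}$$

## 3. Main results

We begin with arbitrary threshold-stable models. We then add closure properties, under which the answer becomes explicit.

### 3.1. Uniform and adaptive confidence intervals in a threshold-stable model

Let $w:(0,\infty)\to[0,\infty]$ be non-increasing, with $w=\infty$ on $(0,1)$.

**Theorem 3.1.** *Let $\mathcal G\subset\mathcal M$ be threshold-stable models and let $0<\alpha_0<1/3$. Suppose that there are $\alpha_0$-uniform intervals $C_m$ on $\mathcal M$ such that*

$$\mathbb P_G(|C_m|>w(m))\le\alpha_0\qquad\text{for all }G\in\mathcal G,\ m\ge1 .$$

*Then, for every $\alpha$, there are $\alpha$-uniform intervals $\hat C_n$ on $\mathcal M$ such that*

$$\mathbb P_F\Big(|\hat C_n|>2w\big(c/h_n(F)^2\big)\Big)\le\alpha\qquad\text{for all }F\in\mathcal M,\ n\ge1 .$$

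*The constant $c>0$ depends only on $\alpha$ and $\alpha_0$.*

No convexity or compactness of $\mathcal M$ is assumed, and the given intervals may be arbitrary measurable functions of the data. Taking for $\mathcal G$ the Pareto laws yields our first characterization.

**Corollary 3.1.** *Let $\mathcal M$ be threshold-stable and contain $\Pi_{\tau(F)}$ for each $F\in\mathcal M$. The following are equivalent.*

**A.** *There are $\alpha$-uniform intervals and a constant $M$ such that $\sup_{\Pi_\theta\in\mathcal M}\mathbb P_{\Pi_\theta}(|C_n|>Mn^{-1/2})\le\alpha$ for $n$ large enough.*

**B.** *There are $\alpha$-uniform intervals that are adaptive over $\mathcal H$.*

*Remark.* The proof of Theorem 3.1 uses the parameter only through the identity $\vartheta(F_u)=\vartheta(F)$, at thresholds with $S(u)>0$. It therefore applies unchanged to the real extreme value index, with generalized Pareto laws as $\mathcal G$. The observations may also carry a mark that is left untouched by thresholding. With a radius as $X$ and an angle as the mark, this covers real functionals of the angular measure in multivariate extremes.

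### 3.2. A necessary and sufficient condition on the model

Consider the Pareto quantile plot

$$Q(s)=\sup\{y\ge0:S(e^y)\ge e^{-s}\},\qquad s\ge0 .$$

Then $F$ is the law of $e^{Q(E)}$ with $E$ standard exponential, and $\Pi_\theta$ corresponds to $Q(s)=s/\theta$. Thresholding shifts the plot: $F_u$ corresponds to $Q(s+s_u)-\log u$, where $s_u=-\log S(u)$.

We call a threshold-stable model *fully stable* if it is closed under the following operations.

- (O1) Powers of the data: $Q\mapsto pQ$, for $p>0$.
- (O2) A moving average of the plot: $Q\mapsto\int_0^1\{Q(\cdot+t)-Q(t)\}\,dt$.
- (O3) Continuation with the limiting slope: $Q\mapsto Q(\cdot\wedge v)+\gamma\,(\cdot-v)_+$, for $v\ge0$.

The last two preserve $\tau$. They smooth the departure from a Pareto law or remove its far end. Every fully stable model contains all Pareto laws, by (O2), (O3) with $v=0$, and (O1).

For $K\ge1$, define

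$$\mathcal F_K=\Big\{F\in\mathcal D:\ 1\wedge\Big|\log\frac{\theta}{\tau(F)}\Big|\le K\,d(F_u,\Pi_\theta)\ \text{ for all }u\ge1,\ \theta>0\Big\}. \tag{3}$$

This class does not depend on $n$ and involves no second order parameter. It makes quantitative the assumption behind reading $\tau$ from a straight part of a quantile plot: a close fit with a badly wrong slope does not occur.

**Theorem 3.2.** *Let $\mathcal M$ be fully stable. The following are equivalent.*

**A.** *There are $\alpha$-uniform intervals and a constant $M$ such that $\mathbb P_{\Pi_1}(|C_n|>Mn^{-1/2})\le\alpha$ for $n$ large enough.*

**B.** *$\mathcal M\subset\mathcal F_K$ for some $K<\infty$.*

**C.** *There are $\alpha$-uniform intervals that are adaptive over $\mathcal S$.*

We now turn to models that place no bound on the size of the second order term. A fully stable model is *amplitude-free* if it is also closed under

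- (O4) $Q(s)\mapsto\gamma s+\lambda\{Q(s)-\gamma s\}$, for every $\lambda>0$ for which the result is non-decreasing.

**Theorem 3.3.** *Let $\mathcal M$ be amplitude-free. Exactly one of the following holds.*

**A.** *There are $\alpha$-uniform intervals that are adaptive over $\mathcal S$.*

**B.** *For every $n$, every $\theta>0$ and all $\alpha$-uniform intervals, $\mathbb P_{\Pi_\theta}(C_n\text{ is unbounded})\ge1-\alpha$.*

The second alternative is of the type found by Bahadur and Savage (1956). Theorem 3.3 shows that nothing lies between it and full adaptation. In an amplitude-free model, the optimal length at a Pareto law cannot be of order $n^{-1/3}$, or of order $n^{-1/2}\log n$. If a uniform interval adapts to a single value of $\beta$, then some uniform interval adapts to all values. Both alternatives occur (Section 4.2).

### 3.3. Optimal length at every distribution

**Theorem 3.4.** *Let $K\ge1$ and $n\ge1$.*

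**A.** *The interval (4) below is $\alpha$-uniform on $\mathcal F_K$. For every $F\in\mathcal D$ with $Kr_n(F)<1/300$, it satisfies*

$$\mathbb P_F\big(|\hat C_n|\le600\,K\,r_n(F)\big)\ge1-\alpha .$$

**B.** *There are absolute constants $c>0$ and $K_1$ with the following property. For every interval $C_n$ that is $\alpha$-uniform on $\mathcal F_{K_1K}$, and every $F\in\mathcal F_K$,*

$$\mathbb P_F\big(|C_n|\ge c\,\{1\wedge Kr_n(F)\}\big)\ge1-\alpha-\alpha^{1/3}.$$

The last probability exceeds $1/2$ when $\alpha\le0.05$. The lower bound holds at each $F$, in the spirit of Cai, Low and Xia (2013), so it also applies to an interval designed for that particular $F$. Hence $Kr_n(F)$ is the optimal length, jointly in $n$, $\alpha$, $K$ and $F$, up to absolute factors in the length and in $K$.

## 4. Discussion

### 4.1. Construction of the confidence intervals

Both upper bounds use the following rule. Its inputs are an exponent $a\in\{1/4,1/2\}$ and statistics $\hat D_k(t)\ge0$, computed from $k$ observations, that measure the evidence against the value $t$ of $\vartheta$.

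> **Algorithm 1.**
> 1. Form two disjoint blocks of $n_1=\lfloor n/2\rfloor$ observations. Let $\mathcal K$ be the set of powers of two in $[4\ell,n_1/4]$.
> 2. For $k\in\mathcal K$, let $u_k$ be the $4k$-th largest observation of the first block. Take the first $k$ observations of the second block that are at least $u_k$, divide them by $u_k$, and compute $\hat D_k$ from them.
> 3. If $\mathcal K$ is empty or one of these samples cannot be formed, put $\hat R=\infty$.
> 4. Otherwise choose $(\hat k,\hat t)\in\mathcal K\times\mathbb R$ so that $\hat R=\hat D_{\hat k}(\hat t)+12\sqrt\ell\,\hat k^{-a}$ is within $n^{-a}$ of its infimum. Put $\hat u=u_{\hat k}$.

For Theorem 3.4, take $a=1/2$, and let $\hat D_k(t)$ be the Kolmogorov distance between the empirical law and $\Pi_{e^t}$. Set

$$\hat C_n=[\hat t-2K\hat R,\ \hat t+2K\hat R]\ \text{ if }2K\hat R<1,\qquad \hat C_n=\mathbb R\ \text{ otherwise}. \tag{4}$$

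Choosing a threshold by minimizing a Kolmogorov distance goes back to Pickands (1975) and Clauset et al. (2009), and was analysed by Drees et al. (2020). Here the distance is penalized, and the minimal value serves as the radius. A related idea underlies the Hanke–Raus rule for inverse problems (Hanke and Raus, 1996).

The penalty excludes thresholds whose noise is large compared with the minimal value. At the remaining thresholds the noise decreases geometrically in $\log k$. This is why the $\log n$ candidates do not produce an iterated logarithm.

The constants have not been optimized and are too large for practical use. We report no simulations.

### 4.2. Distributions that are in $\mathcal F_K$

Suppose that $Q(s)=c+\gamma s+R(s)$ with $R(s)\to0$, and put $\bar R(s)=\sup_{t\ge s}|R(t)|$. The following analogue of the polished tail condition of Szabó et al. (2015) is sufficient.

**Lemma 4.1.** *If $L\ge1$ and $\bar R(s+L)\le\bar R(s)/2$ for all $s\ge0$, then $F\in\mathcal F_K$ with $K=5e^{6L}$.*

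If the hypothesis holds only for large $s$, then $F_u\in\mathcal F_K$ for large $u$. This is the case whenever $\bar R(s)$ is of exact order $e^{-\beta s}$. The lemma therefore covers the self-similar class of Carpentier and Kim (2014), as well as the discretized Pareto law, for which $\bar R(s)\asymp e^{-\gamma s}$.

For examples of stable models, write $Q(s)=\int_0^s(\gamma+b(t))\,dt$ with $\gamma+b\ge0$. The operations above shift, rescale, average or truncate $b$, so closure is immediate in each case.

*A model with full adaptation.* Fix $\beta_0>0$ and $B\ge1$. Require that $b$ has constant sign and that

$$|b(s+t)|\le Be^{-\beta_0t}|b(s)|\qquad\text{for all }s,t\ge0 .$$

This nonparametric model is amplitude-free. Since $\bar R(s)=\int_s^\infty|b|$, Lemma 4.1 applies with $L=1\vee\beta_0^{-1}\log(2B)$. Adaptation thus holds with no bound on the amplitude, and without removing any neighbourhood of the Pareto laws.

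*A model without adaptation.* Require only that $|b(s)|\le C'\gamma e^{-\beta s}$. This model is fully stable. Take $b=\delta\gamma\mathbf 1_{[0,v)}$ with $\delta=C'e^{-\beta v}$, and $\theta=\tau/(1+\delta)$. Then $d(F,\Pi_\theta)\le\delta e^{-v}$, while $|\log(\theta/\tau)|\sim\delta$ as $v\to\infty$. Hence no $\mathcal F_K$ contains the model. The union of these models over $C'$ is amplitude-free and falls under Theorem 3.3 B.

Every member of that union which is used in this argument has a bounded, exactly Pareto continuation, so the obstruction comes from the lack of a common $K$ and not from slow convergence in the far tail. Some constant such as $K$ must be supplied by the user.

### 4.3. The case of a regularly varying second order term

Under the usual second order condition with parameter $-\beta<0$, the function $t\mapsto|R(\log t)|$ is regularly varying with index $-\beta$ (de Haan and Ferreira, 2006, Section 2.3 and Appendix B). Its slowly varying part is arbitrary.

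**Corollary 4.1.** *Suppose that $|R(\log t)|$ is regularly varying with index $-\beta\le-\beta_0<0$. Apply (4) to the observations that are at least $\log n$, divided by $\log n$, with $K=5e^{6(1\vee\beta_0^{-1})}$. For $n$ large enough, the coverage is at least $1-\alpha$. With probability at least $1-\alpha-o(1)$, the length is*

$$O\Big(\inf_{s\ge0}\big\{\bar R(s)+\sqrt{e^s/n}\big\}\Big).$$

This is the order of the error of Hill's estimator with the oracle threshold.

The restriction $\beta>0$ matters. For $Q(s)=s+\log(1+s)$, the best Pareto fit at level $s$ has Kolmogorov error $O(s^{-2})$, while its coefficient is wrong by order $s^{-1}$. By Theorem 3.2, no fully stable model containing this law admits uniform and adaptive intervals.

## 5. Technical proofs

We use the standard inequalities $H^2\le \mathrm{KL}$, $H^2\le2\,\mathrm{TV}$ and $\mathrm{TV}(F^{\otimes m},G^{\otimes m})\le\sqrt m\,H(F,G)$. For a binomial variable $Z$ with mean $\mu$, we use $\mathbb P(Z\ge2\mu)\le e^{-\mu/3}$ and $\mathbb P(Z\le\mu/2)\le e^{-\mu/8}$.

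We also use the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality of Massart (1990). It states that the empirical law $\hat G$ of $k$ i.i.d. observations from any $G$ satisfies $\mathbb P(d(\hat G,G)>x)\le2e^{-2kx^2}$.

### 5.1. Two preliminary lemmas

**Lemma 5.1.** *Let $D(G,t)\ge0$ be defined for all laws $G$ on $[1,\infty)$ and all $t\in\mathbb R$. Suppose that, for every $G$, every power of two $k$ and every $\lambda\ge3$,*

$$\mathbb P_G\Big(\sup_t|\hat D_k(t)-D(G,t)|>\lambda k^{-a}\Big)\le5e^{-\lambda^2/2}. \tag{5}$$

*Then Algorithm 1 has the following properties under any $F$.*

*(i) With probability at least $1-\alpha$, either $\hat R=\infty$ or $D(F_{\hat u},\hat t)<2\hat R$.*

*(ii) Let $u\ge1$ satisfy $nS(u)\ge200\ell$. With probability at least $1-\alpha$,*

$$\hat R\le2\bar D(u)+125\sqrt\ell\,(nS(u))^{-a},\qquad\text{where }\ \bar D(u)=\sup_{v\ge u,\ S(v)\ge S(u)/8}\ \inf_tD(F_v,t).$$

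*Proof.* We may assume that $\mathcal K$ is nonempty. Put $z=12\sqrt\ell$, and note that $\ell>4.6$.

**Step 1. The samples can be formed.** We have $\mathbb P(S(X)<p)\le p$ for every $p$. The event $S(u_k)<2k/n_1$ requires at least $4k$ observations of the first block with $S(X_i)<2k/n_1$. Its probability is therefore at most $e^{-2k/3}$. Given $S(u_k)\ge2k/n_1$, the second block has fewer than $k$ exceedances with probability at most $e^{-k/4}$.

Summing over $\mathcal K$, we find that outside an event of probability $4e^{-\ell}$, all samples can be formed and $S(u_k)\ge2k/n_1$ for all $k\in\mathcal K$.

**Step 2. Deviations at the relevant thresholds.** Extend the second block to an infinite i.i.d. sequence, and condition on the first block. The $k$-th sample is then i.i.d. with law $F_{u_k}$. The quantities

$$R^*=\inf_{k\in\mathcal K,\,t}\{D(F_{u_k},t)+zk^{-a}\},\qquad\mathcal K^*=\{k\in\mathcal K:zk^{-a}\le2R^*\}$$

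are fixed by the conditioning.

For $k\in\mathcal K^*$, put $\lambda_k=R^*k^a/4$. Then $\lambda_k\ge z/8\ge3$ and $\lambda_k^2/2\ge\ell$. Moreover, $\lambda_k^2$ grows by a factor of at least $\sqrt2$ when $k$ doubles. By (5), outside an event of probability $5\sum_{i\ge0}\exp(-2^{i/2}\ell)\le6e^{-\ell}$,

$$\sup_t|\hat D_k(t)-D(F_{u_k},t)|\le R^*/4\qquad\text{for all }k\in\mathcal K^*. \tag{6}$$

**Step 3. Proof of (i).** We work outside the two exceptional events. Near-minimizers in the definition of $R^*$ have $k\in\mathcal K^*$, and $n^{-a}\le R^*/z\le R^*/4$. Hence (6) gives

$$\hat R\le 5R^*/4+n^{-a}\le3R^*/2 .$$

It follows that $z\hat k^{-a}\le2R^*$, that is, $\hat k\in\mathcal K^*$. Applying (6) at $\hat k$ gives $\hat R\ge3R^*/4$, and then $D(F_{\hat u},\hat t)\le\hat R+R^*/4\le4\hat R/3$.

**Step 4. Proof of (ii).** Put $\mu=n_1S(u)\ge nS(u)/3\ge64\ell$. Let $k$ be the power of two in $(\mu/16,\mu/8]$. Then $k\in\mathcal K$, and $\mathbb P(u_k<u)\le e^{-\mu/8}\le e^{-\ell}$.

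By Step 1, $S(u_k)\ge2k/n_1>S(u)/8$. So on $\{u_k\ge u\}$,

$$R^*\le\bar D(u)+z\,48^{a}(nS(u))^{-a}.$$

We conclude using $\hat R\le3R^*/2$. The total exceptional probability is at most $11e^{-\ell}<\alpha$. ∎

**Lemma 5.2.** *(i) If $S_F(v)\ge q>0$, then $d(F_v,\Pi_\theta)\le2d(F,\Pi_\theta)/q$. If also $H(F,G)<\sqrt q$, then $S_G(v)>0$ and $H(F_v,G_v)\le2H(F,G)/\sqrt q$.*

*(ii) If $\epsilon=d(F,\Pi_1)$ and $\epsilon e^s\le1/2$, then $|Q(s)-s|\le2\epsilon e^s$.*

*(iii) Let $G$ have quantile plot $\int_0^sg$, where $|g-1|\le1/2$ on $[0,v)$ and $g=\gamma>0$ on $[v,\infty)$. Then*

$$H(G,\Pi_1)\le\Big(\int_0^v(g-1)^2e^{-s}\,ds\Big)^{1/2}+2\,(1\wedge|\log\gamma|)\,e^{-v/2}.$$

*Proof.* (i) The first bound follows from the identity

$$\frac{S(vx)}{S(v)}-x^{-\theta}=\frac{\{S(vx)-(vx)^{-\theta}\}-x^{-\theta}\{S(v)-v^{-\theta}\}}{S(v)} .$$

For the second, let $f$ and $g$ be the square roots of the two densities, restricted to $[v,\infty)$. Then $\|f-g\|<\sqrt q\le\|f\|$, so $g\neq0$, and $\big\|f/\|f\|-g/\|g\|\big\|\le2\|f-g\|/\|f\|$.

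(ii) The definition of $Q$ gives $-\log(e^{-s}+\epsilon)\le Q(s)\le-\log(e^{-s}-\epsilon)$.

(iii) At the point $Q_G(s)$, the density of $\log X$ is $e^{-s}/g(s)$ under $G$ and $e^{-Q_G(s)}$ under $\Pi_1$. Hence

$$\mathrm{KL}(G,\Pi_1)=\int_0^\infty(g-1-\log g)\,e^{-s}\,ds .$$

We have $x-1-\log x\le(x-1)^2$ for $x\ge1/2$, and $x-1-\log x\le(\log x)^2$ for $|\log x|\le1$. This settles the case $|\log\gamma|\le1$. Otherwise, first replace $g$ by $1$ on $[v,\infty)$. This moves $G$ by at most $e^{-v}$ in total variation, hence by at most $\sqrt2e^{-v/2}$ in Hellinger distance. ∎

### 5.2. Proof of Theorem 3.1 and Corollary 3.1

We turn the given intervals into a discrepancy that controls the error in $\vartheta$, is small near $\mathcal G$, and can be estimated. Throughout, $m$ ranges over the powers of two.

**Step 1. The discrepancy.** Put $\kappa=(1-3\alpha_0)/2$ and $\pi_0=\alpha_0+\kappa$. Define

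$$\pi_m(G,t)=\mathbb P_G\big(t\in C_m,\ |C_m|\le w(m)\big),\qquad D(G,t)=\sup_m\,m^{-1/4}\big(\pi_0-\pi_m(G,t)\big)_+ .$$

Let $G\in\mathcal M$ and $D(G,t)<\kappa m^{-1/4}$. Then $\pi_m(G,t)>\alpha_0$, so the event defining $\pi_m$ meets the event $\{\vartheta(G)\in C_m\}$. Therefore

$$G\in\mathcal M,\quad D(G,t)<\kappa m^{-1/4}\quad\Longrightarrow\quad|t-\vartheta(G)|\le w(m). \tag{7}$$

Now let $G'\in\mathcal G$ and $t=\vartheta(G')$. Then $\pi_m(G',t)\ge1-2\alpha_0=\pi_0+\kappa$. For any law $G$, the $m$-th term of $D(G,t)$ thus vanishes if $\sqrt m\,H(G,G')\le\kappa$. Otherwise it is at most $m^{-1/4}$. Hence

$$D(G,\vartheta(G'))\le\big(H(G,G')/\kappa\big)^{1/2}. \tag{8}$$

**Step 2. Estimation of the discrepancy.** For $m\le k$, split $k$ observations into $k/m$ groups and compute $C_m$ on each. Let $\hat\pi_m(t)$ be the proportion of these intervals that contain $t$ and have length at most $w(m)$. Put

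$$\hat D_k(t)=\max_{m\le k}\,m^{-1/4}\big(\pi_0-\hat\pi_m(t)\big)_+ .$$

Each indicator in $\hat\pi_m(t)$ equals $\mathbf 1\{L\le t\}-\mathbf 1\{U<t\}$. Here $L$ and $U$ are the endpoints of the interval, both set to $+\infty$ if it is empty or too long. Two applications of DKW give

$$\mathbb P_G\Big(\sup_t\,m^{-1/4}|\hat\pi_m(t)-\pi_m(G,t)|>\lambda k^{-1/4}\Big)\le4\exp\Big(-\frac{\lambda^2}2\sqrt{k/m}\Big).$$

For $\lambda\ge3$, the sum of these bounds over $m\le k$ is at most $5e^{-\lambda^2/2}$. The terms of $D$ with $m>k$ are at most $k^{-1/4}$. So (5) holds with $a=1/4$.

**Step 3. Coverage.** Run Algorithm 1. Let $\hat m$ be the largest power of two with $\hat m\le(\kappa/(2\hat R))^4$, and set

$$\hat C_n=[\hat t-w(\hat m),\ \hat t+w(\hat m)].$$

If there is no such $\hat m\ge1$, set $\hat C_n=\mathbb R$. By threshold stability, $F_{\hat u}\in\mathcal M$, and $\vartheta(F_{\hat u})=\vartheta(F)$. Lemma 5.1(i) and (7) now give coverage $1-\alpha$.

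**Step 4. Length.** Write $h=h_n(F)$, and choose $u$ and $G\in\mathcal G$ with $H(F_u,G)+(nS(u))^{-1/2}\le2h$. Put $c_1=(800\ell)^{-1/2}$. If $h\le c_1$, then $nS(u)\ge200\ell$ and $H(F_u,G)<8^{-1/2}$.

For $v\ge u$ with $S(v)\ge S(u)/8$, Lemma 5.2(i) gives $H(F_v,G_{v/u})\le12h$, and $G_{v/u}\in\mathcal G$. By (8), $\bar D(u)\le(12h/\kappa)^{1/2}$. Lemma 5.1(ii) then shows that $\hat R\le c_2\sqrt h$ with probability at least $1-\alpha$, where $c_2$ depends only on $\alpha$ and $\alpha_0$.

Take $c=\min\{c_1^2,\ \tfrac12(\kappa/(2c_2))^4\}$. If $c/h^2<1$, the claimed bound is infinite. Otherwise $h\le c_1$, and on the event just described $\hat m\ge c/h^2$. This proves the theorem.

In Corollary 3.1, statement A is the case $\beta=\infty$ of statement B. Conversely, let $\mathcal G$ consist of the Pareto laws in $\mathcal M$. Take $w(x)=M/\sqrt x$ for large $x$ and $w=\infty$ otherwise. Then apply the theorem and (2). ∎

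### 5.3. Proof of the upper bound in Theorem 3.4 (Proof of [A.])

Take $D(G,t)=d(G,\Pi_{e^t})$. The triangle inequality and DKW give (5) with $a=1/2$.

Let $F\in\mathcal F_K$. On the event of Lemma 5.1(i), if $2K\hat R<1$, then

$$1\wedge|\hat t-\vartheta(F)|\le K\,D(F_{\hat u},\hat t)<2K\hat R<1 .$$

This proves coverage.

Now let $F\in\mathcal D$ with $Kr_n(F)<1/300$. Choose $u$ and $\theta$ attaining $r_n(F)$ within a factor $1.2$. Then $nS(u)\ge200\ell$, and Lemma 5.2(i) gives $\bar D(u)\le16\,d(F_u,\Pi_\theta)$. By Lemma 5.1(ii), $\hat R\le150\,r_n(F)$ with probability at least $1-\alpha$. On this event, $2K\hat R<1$ and $|\hat C_n|=4K\hat R\le600Kr_n(F)$. ∎

### 5.4. Proof of Theorem 3.2

B implies C by Theorem 3.4 A and (2). C implies A because $\Pi_1\in\mathcal M$. It remains to show that A implies B. Suppose that A holds for $n\ge n_0$.

**Step 1. A Lipschitz bound in Hellinger distance.** Let $G\in\mathcal M$ with $t=\vartheta(G)\ne0$, and take $n=n_0+1+\lfloor M^2/t^2\rfloor$. An interval of length at most $M/\sqrt n$ cannot contain both $0$ and $t$. Hence $\mathbb P_{\Pi_1}(t\in C_n)\le2\alpha$, whereas $\mathbb P_G(t\in C_n)\ge1-\alpha$.

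It follows that $\sqrt n\,H(G,\Pi_1)\ge1-3\alpha$, and so

$$1\wedge|\vartheta(G)|\le K_0\,H(G,\Pi_1),\qquad K_0=\frac{\sqrt{n_0+1+M^2}}{1-3\alpha}. \tag{9}$$

**Step 2. Normalization.** If $X$ has law $F_u$, then the law $F'$ of $X^\theta$ belongs to $\mathcal M$. It satisfies $\tau(F')=\tau(F)/\theta$ and $d(F',\Pi_1)=d(F_u,\Pi_\theta)$. It therefore suffices to prove that $\delta\le K\epsilon$ for every $F\in\mathcal M$, where

$$\delta=1\wedge|\vartheta(F)|,\qquad\epsilon=d(F,\Pi_1).$$

**Step 3. Smoothing.** Suppose that $16\epsilon e^v\le1$. Apply (O2) to $F$, and then (O3) at $v$. The resulting law $G\in\mathcal M$ has the same coefficient as $F$. Its quantile plot is $\int_0^sg$, where $g(s)=Q(s+1)-Q(s)$ for $s<v$ and $g=\gamma$ afterwards. By Lemma 5.2(ii),

$$|g(s)-1|\le8\epsilon e^s\le1/2\qquad\text{for }s<v. \tag{10}$$

Lemma 5.2(iii) and (9) now give

$$\delta\le K_0\big(8\epsilon e^{v/2}+2\delta e^{-v/2}\big).$$

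Choose $v$ with $e^{v/2}=4K_0$. Then $\delta\le64K_0^2\epsilon$. If instead $16\epsilon e^v>1$ for this $v$, then $\delta\le1<256K_0^2\epsilon$. Thus B holds with $K=256K_0^2$. ∎

### 5.5. Proof of Theorem 3.3

The two alternatives exclude each other, since $\Pi_1\in\mathcal M$ and $\alpha<1/2$. Suppose that A fails.

By Theorem 3.2 and the normalization above, there are $F_j\in\mathcal M$ with $1\wedge|\log\gamma_j|>j\epsilon_j$, where $\gamma_j=1/\tau(F_j)$ and $\epsilon_j=d(F_j,\Pi_1)$. In particular,

$$\epsilon_j\to0,\qquad\epsilon_j/|1-\gamma_j|\to0 .$$

Passing to a subsequence, we may assume that all $\gamma_j$ lie on the same side of $1$. Fix $t>0$ strictly on that side, and fix $v>0$.

For large $j$, let $g_j$ be the slope constructed in Step 3 above. Apply (O4) with

$$\lambda_j=\frac{\gamma_j(1/t-1)}{1-\gamma_j}>0,$$

and then (O1) with $p=t/\gamma_j$. The new slope equals

$$1+\frac{1-t}{1-\gamma_j}\,(g_j-1)\ \text{ on }[0,v),\qquad t\ \text{ on }[v,\infty).$$

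By (10), the first expression tends to $1$ uniformly. So for large $j$ the slope is positive and (O4) is permitted. We obtain $G_j\in\mathcal M$ with $\vartheta(G_j)=-\log t$. By Lemma 5.2(iii), $\limsup_jH(G_j,\Pi_1)\le2e^{-v/2}$.

Coverage at $G_j$ therefore gives, for each fixed $n$,

$$\mathbb P_{\Pi_1}(-\log t\in C_n)\ge1-\alpha-2\sqrt n\,e^{-v/2}.$$

Let $v\to\infty$, and then $|\log t|\to\infty$. This proves B for $\theta=1$.

For general $\theta$, apply this result to $C_n(X_1^{1/\theta},\dots,X_n^{1/\theta})-\log\theta$, which is $\alpha$-uniform by (O1). ∎

### 5.6. Proof of the lower bound in Theorem 3.4 (Proof of [B.])

We move the coefficient by about $Kr_n(F)$ through a sequence of small changes of slope. Their sizes are chosen so that the new law still satisfies (3).

Write $r=r_n(F)$ and $\Delta(G)=\inf_\theta d(G,\Pi_\theta)$. For a small absolute constant $c_0\le1/100$, put

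$$J=\lceil K\rceil,\qquad\epsilon=c_0\,(r\wedge K^{-1}),\qquad p=1\wedge\frac{4\ell}{nr^2},\qquad q_j=p\,4^{-j}.$$

By the definition of $r$,

$$S(u)>p\quad\Longrightarrow\quad\Delta(F_u)\ge r/2. \tag{11}$$

For $1\le j\le J+1$, let $u_j$ be the largest $u$ with $S(u)\ge2q_j$. It exists because $S$ is left-continuous.

**Step 1. Construction.** Let $\phi_{q,\eta}(t)=t$ for $t\ge q$, and $\phi_{q,\eta}(t)=q(t/q)^{1-\eta}$ for $t<q$. Note that $0\le\phi_{q,\eta}(t)-t\le\eta q$.

Put $G^{J+1}=F$. For $j=J,\dots,1$, define $G^j$ by

$$S_{G^j}=\phi_{q_j,\epsilon_j}\circ S_{G^{j+1}},$$

where $\epsilon_j\in\{\epsilon,2\epsilon\}$ is chosen in Step 2. Finally, put $G=G^1$.

The function $S_{G^j}$ agrees with $S$ where $S\ge q_j$, and is less than $q_j$ elsewhere. We also have $S_G=\psi\circ S$, where the logarithmic derivative of $\psi$ is

$$\omega(t)=\frac{t\psi'(t)}{\psi(t)}=\prod_{j\le J:\ q_j>t}(1-\epsilon_j)\in[1/2,1].$$

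Since $\tau(G^j)=(1-\epsilon_j)\tau(G^{j+1})$, we obtain

$$0\le\vartheta(F)-\vartheta(G^j)\le8K\epsilon,\qquad\vartheta(F)-\vartheta(G)\ge K\epsilon. \tag{12}$$

Summing the bounds on $\phi_{q_i,\epsilon_i}(t)-t$ over $i\ge j$ gives

$$d(G^j_u,F_u)\le3\epsilon\qquad\text{if }S(u)\ge q_j. \tag{13}$$

**Step 2. Choice of $\epsilon_j$.** We claim that one of the two choices gives

$$\Delta(G^j_{u_j})\ge\eta:=\epsilon/100. \tag{14}$$

Let $A$ and $B$ be the survival functions of $G^j_{u_j}$ for the choices $\epsilon$ and $2\epsilon$. If the claim fails, they are uniformly within $\eta$ of $x^{-\theta_1}$ and $x^{-\theta_2}$, for some $\theta_1$ and $\theta_2$.

Put $q=q_j/S(u_j)\le1/2$. By the maximality of $u_j$, we have $A(x)\le2q$ for $x>1$. Letting $x\downarrow1$ gives $q\ge(1-\eta)/2\ge0.49$. Moreover, $B=A$ where $A\ge q$, and $B=A\,(q/A)^{\epsilon/(1-\epsilon)}$ elsewhere.

Take $x$ with $x^{-\theta_1}=3/4$. Then $A(x)>q$, so $A(x)=B(x)$ and $|x^{-\theta_1}-x^{-\theta_2}|\le2\eta$. Taking fifth powers gives

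$$B(x^5)-A(x^5)\le12\eta=0.12\,\epsilon .$$

On the other hand, $A(x^5)\in[0.23,0.245]$, so $q/A(x^5)\ge2$. Therefore

$$B(x^5)-A(x^5)\ge0.23\,(2^\epsilon-1)>0.15\,\epsilon .$$

This contradiction proves (14).

**Step 3. Checking that $G\in\mathcal F_{K_1K}$.** If $S(u)\ge q_j$, then (3), (12) and (13) give, for all $\theta$,

$$1\wedge|\log(\theta/\tau(G^j))|\le K\,d(G^j_u,\Pi_\theta)+11K\epsilon .$$

Consequently, whenever $S(u)\ge q_j$ and $\Delta(G^j_u)\ge\epsilon/100$,

$$1\wedge|\log(\theta/\tau(G^j))|\le1101\,K\,d(G^j_u,\Pi_\theta)\qquad\text{for all }\theta. \tag{15}$$

We now verify the inequality in (3) for $G$ at every threshold $u$.

*Case 1: $S(u)>p$.* By (11) and (13), $\Delta(G_u)\ge r/2-3\epsilon\ge\epsilon/100$. So (15) applies with $j=1$.

*Case 2: $S(u)\le q_J$.* The survival function of $G_u$ is that of $F_u$ raised to a power $\omega\in[1/2,1]$, and $\tau(G)=\omega\tau(F)$. For $x,y\in[0,1]$ we have $|x^\omega-y^\omega|\ge|x-y|/2$. Hence $d(G_u,\Pi_{\omega\theta})\ge d(F_u,\Pi_\theta)/2$, and the inequality holds with constant $2K$.

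*Case 3: $u=u_j$ with $j\le J+1$.* Suppose first that $S(u_j)\le q_{j-1}$. For $j=J+1$ this is Case 2. For $j\le J$, the survival function of $G_{u_j}$ is a power $\omega\in[1/2,1]$ of that of $G^j_{u_j}$, and $\tau(G)=\omega\tau(G^j)$. By (14), (15) and the argument of Case 2, the inequality holds with constant $2202K$.

If instead $S(u_j)>q_{j-1}$, then $F_{u_j}$ has an atom of mass at least $1/2$ at $1$. So $G_{u_j}$ has an atom of mass at least $1-2^{-1/2}>1/4$ there. Its distance to every Pareto law exceeds $1/4$, and the inequality holds with constant $4$.

*Case 4: $q_J<S(u)\le p$.* Let $j$ be the smallest index with $2q_j\le S(u)$. Then $1\le j\le J+1$, $u\le u_j$ and $S(u)<8q_j$. Since $\omega\le1$,

$$S_G(u_j)/S_G(u)\ge S(u_j)/S(u)\ge1/4 .$$

Lemma 5.2(i) gives $d(G_{u_j},\Pi_\theta)\le8\,d(G_u,\Pi_\theta)$, and we apply Case 3.

Thus $G\in\mathcal F_{K_1K}$ with $K_1=8\cdot2202$.

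**Step 4. Computing the $\chi^2$ divergence.** The variable $\exp Q(-\log V)$ has law $F$ if $V$ is uniform on $(0,1)$. It has law $G$ if $V$ has distribution function $\psi$. Hence

$$\chi^2(F,G)\le\int_0^1\frac{(\psi'-1)^2}{\psi'}\,dt\le\int_0^{q_1}(\log\psi')^2\,e^{|\log\psi'|}\,dt .$$

Write $t=q_1e^{-y}$. At most $1+y$ of the levels $q_j$, $j\ge1$, exceed $t$, so $1-\omega(t)\le\min\{2\epsilon(1+y),1/2\}$. Also,

$$\log\psi'(t)=\log\omega(t)+\int_0^y\{1-\omega(q_1e^{-y'})\}\,dy' .$$

The two terms on the right have opposite signs. It follows that $|\log\psi'|\le4\epsilon(1+y)^2$ and $e^{|\log\psi'|}\le2e^{y/2}$. Therefore, for an absolute constant $c_3$,

$$n\chi^2(F,G)\le32\,n\epsilon^2q_1\int_0^\infty(1+y)^4e^{-y/2}\,dy\le c_3c_0^2\,\ell .$$

Since $\ell\le5\log(1/\alpha)$, we can fix $c_0$ so that the right-hand side is at most $\frac13\log(1/\alpha)$.

**Step 5. Conclusion.** By the Cauchy–Schwarz inequality and coverage at $G$,

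$$\mathbb P_F(\vartheta(G)\notin C_n)\le\big\{\alpha\,(1+\chi^2(F,G))^n\big\}^{1/2}\le\alpha^{1/3}.$$

So with $\mathbb P_F$-probability at least $1-\alpha-\alpha^{1/3}$, the interval contains both $\vartheta(F)$ and $\vartheta(G)$. By (12), its length is then at least $K\epsilon=c_0(1\wedge Kr)$. ∎

### 5.7. Proof of Lemma 4.1 and Corollary 4.1

The hypothesis of the lemma is preserved by thresholding and by powers. As in Section 5.4, we may therefore take $u=\theta=1$.

Put $\epsilon=d(F,\Pi_1)$ and $\eta=2\epsilon e^{6L}$. If $\eta>1/2$, then $K\epsilon>1$ and there is nothing to prove. Otherwise, Lemma 5.2(ii) shows that on $[0,6L]$ the function $R$ is within $\eta$ of an affine function with slope $1-\gamma$.

Write $A=\bar R(0)$. Both $|R(2L)|$ and $|R(6L)|$ are at most $A/4$, so

$$4L|1-\gamma|\le A/2+2\eta .$$

Since $\bar R(L)\le A/2$, we also have $A=\sup_{s\le L}|R(s)|$. Comparison with $R(2L)$ gives

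$$A\le A/4+2L|1-\gamma|+2\eta\le A/2+3\eta .$$

Hence $A\le6\eta$ and $|1-\gamma|\le5\eta/4\le5/8$. Finally, $|\log\gamma|\le2|1-\gamma|\le5e^{6L}\epsilon$, which proves the lemma.

For the corollary, put $L=1\vee\beta_0^{-1}$. Regular variation with a negative index gives $\bar R(s)\sim|R(s)|$. Hence $\bar R(s+L)/\bar R(s)\to e^{-\beta L}<1/2$, and $F_{\log n}\in\mathcal F_K$ for large $n$. Given their number, the retained observations are i.i.d. with this law, so Theorem 3.4 A gives the coverage.

For the length, note that the quantile plot of $F_u$ is within $2\bar R(s_u-)$ of the line $\gamma s$, where $\bar R(s_u-)$ is the left limit. This gives $d(F_u,\Pi_\tau)=O(\bar R(s_u))$. The gaps in the range of $s_u$ tend to zero. Near-minimizers of $\bar R(s)+\sqrt{e^s/n}$ are of order $\log n$, whereas $s_{\log n}$ is of order $\log\log n$, so the corresponding thresholds are available. The number of retained observations is $nS(\log n)(1+o_P(1))$. The length bound of Theorem 3.4 A now gives the claim. ∎
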